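\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corstar}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mB}{\mathcal{B}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}

\title[Definable functions to the canonical tree]{Definable functions to the canonical tree of an arbitrary $C$-minimal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the images of definable functions $M^n\to T^m$, where $M$ is any $C$-minimal structure and $T$ is its canonical tree. For $n=m=1$ the image is piecewise a union of pairwise incomparable chains. We characterize the structures in which each piece can be taken to be a chain or an antichain. This dichotomy was stated by Cubides Kovacsics for locally constant functions, under density and branching assumptions. We show that those assumptions do not suffice, and that under the right condition none of them is needed. In several variables we obtain an optimal bound and an additive dimension for definable subsets of $T^m$.
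\end{abstract}

\maketitle

Let $M$ be a $C$-minimal structure and let $T$ be its canonical tree with the leaves removed. The main theorem of Cubides Kovacsics \cite{cubides} concerns dense structures in which every node of $T$ is infinitely branching and every branch is densely ordered. It asserts that the domain of a definable locally constant function $f:M\to T$ splits, after adding parameters, into finitely many cells whose images are chains or antichains. It complements the local study of definable functions by Haskell and Macpherson \cite{HM}. For valued fields, related factorization theorems were later obtained in \cite{CD}.

Here we remove all the assumptions on $M$ and $f$, and we allow any number of variables. The conclusion has to be adjusted, because the theorem of \cite{cubides} is not correct as stated: Proposition \ref{example} gives a counterexample satisfying all its hypotheses. Call a subset of $T$ a \emph{bundle} if comparability is an equivalence relation on it. The classes, called \emph{components}, are then pairwise incomparable chains. Chains and antichains are the two extreme kinds of bundle.

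\begin{thmA}
Let $M$ be any $C$-minimal structure and $f:M\to T$ a partial $A$-definable function. Then $\dom(f)$ has a finite partition into $A$-definable sets whose images are bundles. Conversely, every definable bundle in $T$ is the image of a partial definable locally constant function.
\end{thmA}

A chain in $T$ is \emph{leafless} if no leaf lies above all its nodes. Infinite families of such chains are the only obstruction to the dichotomy.

\begin{thmB}
For any $C$-minimal structure $M$ the following are equivalent.
\begin{enumerate}
\item The domain of every partial definable function $M\to T$ has a finite partition into definable sets whose images are chains or antichains.
\item The same holds for locally constant functions.
\item No definable bundle in $T$ has infinitely many leafless components.
\end{enumerate}
\end{thmB}

These conditions hold if every definable chain has a leaf above it. They also hold in every $C$-minimal expansion of an algebraically closed valued field, definably complete or not (Corollary \ref{fields}). When $M$ is dense, the pieces in both theorems can be refined into the $1$-cells of \cite{HM}.

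With two variables the function $\inf$ already has image $T$. The next theorem says that each coordinate of a function needs one variable to have infinite sections, and two to have sections larger than finite unions of bundles. By a \emph{$j$-section} of a set $X\subseteq T^m$ we mean a subset of $T$ obtained from $X$ by fixing all coordinates but the $j$-th.

\begin{thmC}
Let $M$ be any $C$-minimal structure and $f:M^n\to T^m$ a partial $A$-definable function. Then $\dom(f)$ has a finite partition into $A$-definable sets $D$, for each of which there are $d_1,\dots,d_m\in\{0,1,2\}$ such that
\[d_1+\dots+d_m\leq n,\]
the $j$-sections of $f(D)$ are finite when $d_j=0$, and they are bundles when $d_j=1$.
\end{thmC}

This follows from a more precise statement (Theorem \ref{selection}): if nodes $\inf(\xi_1,\eta_1),\dots,\inf(\xi_m,\eta_m)$ are algebraic over some $n$ points of $M$, then they are algebraic over at most $n$ of the points $\xi_j,\eta_j$. That statement also yields an additive dimension, and with it the optimality of the bound. For a non-empty definable $X\subseteq T$, the dimension is $0$ if $X$ is finite, $1$ if $X$ is infinite and is a finite union of definable bundles, and $2$ otherwise.

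\begin{corstar}
Let $X_1,\dots,X_m\subseteq T$ be non-empty and definable. Then $X_1\times\dots\times X_m$ is covered by the images of finitely many partial definable functions on $M^n$ if and only if $\sum_j\dim X_j\leq n$. In particular, if $M$ is dense, there is a partial definable surjection $M^n\to T^m$ if and only if $n\geq 2m$.
\end{corstar}

These bounds do not follow from dp-rank, since pure trees are dp-minimal \cite{simon}.

Section \ref{sec1} fixes notation and collects preliminaries on balls. Section \ref{sec2} contains Theorems A and B, a factorization theorem for functions from $M$ to an arbitrary imaginary sort, and the counterexample. Several variables are treated in Section \ref{sec3}.

\section{$C$-minimality}\label{sec1}

We refer to \cite{HM,MS,delon} for background and follow the notation of \cite{cubides}. A $C$-set $(M,C)$ is the set of leaves of its canonical tree $T(M)$. This is a meet semi-lattice tree, interpretable in $M$, in which every node is the infimum of two possibly equal leaves, and
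\[C(\alpha,\beta,\gamma)\iff \inf(\alpha,\beta)<\inf(\beta,\gamma).\]
Put $T=T(M)\setminus M$. The $C$-set is \emph{dense} if it has at least two points and for all $\alpha\neq\beta$ there is $\gamma\neq\beta$ with $C(\alpha,\beta,\gamma)$. Density is not assumed.

A \emph{ball} is either $M$, a set $\Lambda_t=\{\beta\in M:t\leq\beta\}$ with $t\in T(M)$, or a \emph{cone} $\Gamma_t(\alpha)=\{\beta\in M:t<\inf(\alpha,\beta)\}$ with $t<\alpha$. Cones form a basis of the topology. Any two balls are nested or disjoint, and $\Lambda_{\inf(\xi,\eta)}$ is the smallest ball containing $\xi$ and $\eta$. A ball strictly containing $\Gamma_t(\alpha)$ contains $\Lambda_t$. We view the set $\mB$ of balls as a $\emptyset$-definable set in $M^{\mathrm{eq}}$ and identify $t$ with $\Lambda_t$. Thus $T(M)\subseteq\mB$, and incomparable nodes are disjoint balls.

\begin{definition}
An expansion $M$ of a $C$-set is \emph{$C$-minimal} if, in every elementarily equivalent structure, every definable set in one variable is a Boolean combination of balls.
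\end{definition}

By compactness, this is equivalent to asking that for every formula $\phi(x,\bar y)$ the sets $\phi(M,\bar c)$ be Boolean combinations of a bounded number of balls. A ball meeting both a Boolean combination of $c_1,\dots,c_N$ and its complement must contain some $c_i$. Hence:
\begin{equation}\label{split}\tag{$\ast$}
\parbox{0.8\textwidth}{if $H$ is a Boolean combination of $N$ balls, then at most $N$ pairwise disjoint balls meet both $H$ and $M\setminus H$.}
\end{equation}

From now on $M$ is infinite and $C$-minimal. Parameters, $\acl$ and $\dcl$ are taken in $M^{\mathrm{eq}}$. Whenever types, closures or conjugates are used, $M$ is assumed sufficiently saturated and homogeneous, and $A$ is a small set. This is harmless for the results on definable sets and functions, whose conclusions are first-order properties of the sets constructed.

A \emph{part} of a ball $b$ is a member of a partition of $b$ into finitely many balls. If finitely many balls contained in $b$ cover $b$, the maximal ones among them are parts of $b$. Proper parts come from finitely branching nodes.

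\begin{lemma}\label{parts}
If $c$ is a part of $b$, then $\acl(b)=\acl(c)$.
\end{lemma}

\begin{proof}
Write $b=c_1\sqcup\dots\sqcup c_r$ with $c=c_1$. A ball inside $b$ either lies in some $c_i$ or is a union of some of the $c_i$. So there are finitely many balls between $c$ and $b$. As the balls containing $c$ form a chain, $b\in\dcl(c)$.

We prove $c\in\acl(b)$ by induction on $r$. If $r>1$, the same observation shows that $b$ has finitely many maximal proper subballs, one of which contains $c$. That one is algebraic over $b$ and is a union of fewer than $r$ of the $c_i$, so the induction hypothesis applies to it.
\end{proof}

The first assertion of the next lemma is a form of the known canonical decomposition of sets in one variable; compare \cite{delon,FG}. We give a direct proof.

\begin{lemma}\label{cheese}
Every $A$-definable $X\subseteq M$ is a Boolean combination of balls in $\acl(A)$. Moreover, for $\alpha\in X$ there are a ball $b\in\acl(A)$ and balls $c_1,\dots,c_r\subsetneq b$, none of them a part of $b$, such that
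\[\alpha\in b\setminus(c_1\cup\dots\cup c_r)\subseteq X.\]
\end{lemma}

\begin{proof}
Since $M$ is a ball and a non-empty intersection of two balls is a ball, we can write $1_X=\sum_{b\in F}1_b$ modulo $2$ for a finite $F\subseteq\mB$. Take $|F|$ minimal, so that the functions $1_b$, $b\in F$, are linearly independent over $\mathbb F_2$.

Suppose $F_1=F\setminus\acl(A)$ is non-empty. By Neumann's lemma there is an automorphism $\sigma$ over $\acl(A)$ with $\sigma F_1\cap\acl(AF)=\emptyset$. Since $\sigma X=X$, the sum of the $1_b$ over $G=F_1\sqcup\sigma F_1$ is zero. A maximal ball $b$ of $G$ is therefore covered, and hence partitioned, by smaller members of $G$. By Lemma \ref{parts}, $b$ and the members of this partition are interalgebraic. So they all lie in $F_1$ or all lie in $\sigma F_1$. Either case contradicts linear independence.

Now let $b$ be the smallest ball of $F\cup\{M\}$ containing $\alpha$, and let the $c_i$ be the balls of $F$ strictly inside $b$. This gives the displayed condition. Among all choices satisfying it with $b\in\acl(A)$, take one with $r$ minimal. If $c_1$ belonged to a finite partition of $b$ into balls, we could replace $b$ by the member $b'$ of that partition containing $\alpha$ and discard the $c_i$ disjoint from $b'$. As $b'\in\acl(A)$ and $c_1$ is discarded, this contradicts minimality.
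\end{proof}

\begin{lemma}\label{common}
Let $b,c_1,\dots,c_r$ be balls with $S=b\setminus(c_1\cup\dots\cup c_r)\neq\emptyset$. If $\sigma_0,\dots,\sigma_k$ are automorphisms over $\acl(b)$, then $\sigma_0S\cap\dots\cap\sigma_kS\neq\emptyset$.
\end{lemma}

\begin{proof}
We may assume that all $c_i$ lie in $b$. If the intersection is empty, the balls $\sigma_lc_i$ cover $b$. The maximal ones are parts of $b$, hence lie in $\acl(b)$, and so satisfy $\sigma_lc_i=c_i$. Then the $c_i$ cover $b$, a contradiction.
\end{proof}

In Section \ref{sec3} we use extension, base monotonicity and left transitivity of non-forking, which hold in every theory. We also need the following known properties (see \cite{CK}). Since $A$ may contain imaginaries and $M$ need not be dense, we recall the arguments. They rest on the theorem of Chernikov and Kaplan that in an $\mathrm{NTP}_2$ theory a formula forks over a model if and only if it divides over it \cite[Theorem 1.1]{CK}. It applies because $C$-minimal theories are NIP \cite{MS}.

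\begin{lemma}\label{forking}
Let $u,w$ be finite tuples from $M$.
\begin{enumerate}
\item $\tp(u/A)$ does not fork over $A$.
\item If $N$ is a small model, there is $w'\equiv_N w$ such that neither $\tp(w'/Nu)$ nor $\tp(u/Nw')$ forks over $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By left transitivity we may assume that $u$ is a point. Let $\mathcal F$ be the chain of balls in $\acl(A)$ containing $u$. Let $p(x)$ say, for each ball $d$, that $x\in d$ if $d$ contains a member of $\mathcal F$, and $x\notin d$ otherwise. If $p$ were inconsistent, some $c\in\mathcal F$ would be partitioned into finitely many balls containing no member of $\mathcal F$. But the one containing $u$ belongs to $\mathcal F$ by Lemma \ref{parts}. So $p$ determines a global type. It is invariant over $\acl(A)$, hence does not fork over $A$, and it extends $\tp(u/A)$ by Lemma \ref{cheese}.

(2) Otherwise compactness gives formulas $\phi,\psi$ over $N$ such that $\phi(u,z)$ and $\psi(x,w)$ fork over $N$, while $\phi(u',w')\vee\psi(u',w')$ holds for all $u'\equiv_Nu$ and $w'\equiv_Nw$. Both formulas $k$-divide over $N$ for some $k$, say along $(u_i)$ and $(w_j)$ respectively. Of the $4k^2$ pairs $(u_i,w_j)$ with $i,j<2k$, at most $2k(k-1)$ satisfy $\phi$ and at most $2k(k-1)$ satisfy $\psi$. This is a contradiction.
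\end{proof}

\section{Definable functions to the canonical tree}\label{sec2}

It is convenient to work with all balls rather than with nodes only.

\begin{definition}
A set $P\subseteq\mB$ is a \emph{bundle} if no member of $P$ contains two disjoint members of $P$. We write $\pi_P(\alpha)$ for the smallest member of $P$ containing $\alpha$, when there is one.

A pair $(\xi,\eta)\in M^2$ is a \emph{presentation} of a ball $b$ if $b$ is one of $M$, $\Lambda_{\inf(\xi,\eta)}$ and, when $\xi\neq\eta$, $\Gamma_{\inf(\xi,\eta)}(\xi)$.
\end{definition}

Since the balls containing a given ball form a chain, $P$ is a bundle exactly when comparability is transitive on $P$. So the definition agrees with that of the introduction. Every ball has a presentation and is definable over it.

We begin with a combinatorial lemma.

\begin{lemma}\label{separate}
Let $P$ be a set of balls, each of which contains two disjoint members of $P$. For $b\in P$, let $U_b$ be a union of at most $k$ pairwise disjoint balls, one of which is $b$. Then for every $c\in P$ and $R\geq 2$ there are $b_1,\dots,b_R\in P$ inside $c$ such that $b_i\cap U_{b_j}=\emptyset$ for $i\neq j$.
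\end{lemma}

\begin{proof}
For words $s$ of length at most $k$ in the alphabet $\{1,\dots,R\}$, choose $c_s\in P$ such that $c_\emptyset=c$ and $c_{s1},\dots,c_{sR}$ are pairwise disjoint and contained in $c_s$. Let $w$ be a word of length $k$, and write $w|h$ for its initial segment of length $h$. For $1\leq h\leq k$, say that $w$ is \emph{bad at $h$} if $U_{c_w}$ meets some $c_s$, where $s$ has length $h$ and differs from $w|h$ in the last letter only.

The ball $c_w$ does not cause badness at any level. A ball $d$ disjoint from $c_w$ causes it at one level at most. Indeed, if $d$ causes it at $h'>h$, then $d$ meets $c_{w|h}$ without containing it. So $d\subseteq c_{w|h}$, and $d$ does not cause it at $h$. Consequently no word is bad at all $k$ levels.

It follows that there are $h\leq k$ and a word $s$ of length $h-1$ such that each of $s1,\dots,sR$ extends to a word of length $k$ which is not bad at $h$. For otherwise, choosing one letter at a time, we would obtain a word bad at every level. If $w_1,\dots,w_R$ are these extensions, the balls $b_i=c_{w_i}$ are as required.
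\end{proof}

The next proposition is the key step. The idea of ordering $M$ so that definable sets have boundedly many convex pieces is that of Guingona and Laskowski \cite{GL}.

\begin{proposition}\label{key}
Let $(\xi,\eta)$ be a presentation of a ball $b$. The following are equivalent:
\begin{enumerate}
\item $b\in\acl(A\alpha)$ for some $\alpha\in M$;
\item $b$ belongs to an $A$-definable bundle;
\item $b\in\dcl(A\xi)$ or $b\in\dcl(A\eta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)$\Rightarrow$(2). Let $P$ be the set of conjugates of $b$ over $A$. By compactness it suffices to show that $P$ is a bundle. Suppose it is not. By homogeneity, every member of $P$ then contains two disjoint members.

The finitely many conjugates of $b$ over $A\alpha$ are pairwise disjoint, since $\sigma b\subsetneq b$ would give an infinite orbit. So there are $k$ and an $A$-definable family $(F(\beta))_{\beta\in M}$ of sets of at most $k$ pairwise disjoint balls with $b\in F(\alpha)$. Put $U(\beta)=\bigcup F(\beta)$. For each $c\in P$ choose $\alpha_c$ with $c\in F(\alpha_c)$.

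Order the cones at each node linearly, in any way. For $\beta\neq\gamma$ put $\beta\prec\gamma$ if the cone of $\beta$ at $\inf(\beta,\gamma)$ precedes that of $\gamma$. This is a linear order on $M$, not necessarily definable, for which all balls are convex. By $C$-minimality there is $N$ such that, for every $\gamma\in M$, the indicator function of
\[X_\gamma=\{\beta\in M:\gamma\in U(\beta)\}\]
changes value at most $N$ times along $\prec$.

We construct finite sets $W_s\subseteq M$ and balls $c_s\in P$, for $s<\omega$, such that:
\begin{itemize}
\item for $\beta\in W_s$, either $c_s\subseteq U(\beta)$, and we label $\beta$ by $1$, or $c_s\cap U(\beta)=\emptyset$, and we label $\beta$ by $0$;
\item the labels change at least $2s$ times along $(W_s,\prec)$.
\end{itemize}
Start with $W_0=\emptyset$ and $c_0=b$. Given $W_s$ and $c_s$, apply Lemma \ref{separate} to the sets $U_c=U(\alpha_c)$ with $R=2|W_s|+3$. We get $b_1,\dots,b_R\subseteq c_s$ and points $\alpha_i=\alpha_{b_i}$ such that $U(\alpha_i)$ contains $b_i$ and misses every other $b_j$. In particular the $\alpha_i$ are distinct and lie outside $W_s$. Three of them, say $\alpha_i\prec\alpha_j\prec\alpha_l$, lie in the same one of the $|W_s|+1$ intervals determined by $W_s$. Put
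\[W_{s+1}=W_s\cup\{\alpha_i,\alpha_j,\alpha_l\},\qquad c_{s+1}=b_j.\]
The old labels are unchanged and the block $010$ has been inserted, which adds at least two changes.

For $2s>N$ and $\gamma\in c_s$, the set $X_\gamma$ contradicts the choice of $N$.

(2)$\Rightarrow$(3). Let $P$ be an $A$-definable bundle containing $b$, and let $t=\inf(\xi,\eta)$. The case $b=M$ is trivial.

Suppose $b=\Lambda_t$. Then $b=\pi_P(\xi)$ or $b=\pi_P(\eta)$. Otherwise $P$ would have members strictly inside $b$ containing $\xi$ and $\eta$ respectively, and these would be disjoint.

Suppose $b=\Gamma_t(\xi)$. If no member of $P$ strictly contains $b$, then $b$ is the largest member containing $\xi$. Otherwise recall that every ball strictly containing $b$ contains $\eta$. Then the component of $b$ is the only one with a member containing $\eta$, and $b$ is the largest member of that component not containing $\eta$.

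(3)$\Rightarrow$(1) is trivial.
\end{proof}

We can now prove Theorem A, for functions with values in $\mB$.

\begin{theorem}\label{bundles}
Let $f:M\to\mB$ be a partial $A$-definable function. Then $\dom(f)$ has a finite partition into $A$-definable sets whose images are bundles. Conversely, if $P\subseteq T$ is a definable bundle, then $\pi_P$ is locally constant and has image $P$.
\end{theorem}

\begin{proof}
By Proposition \ref{key} every value of $f$ lies in an $A$-definable bundle. By compactness finitely many such bundles cover the image. Subsets of bundles are bundles, so we can make them disjoint and take preimages.

Let $P\subseteq T$ be a definable bundle. The proof of (2)$\Rightarrow$(3) above shows that $\pi_P$ has image $P$. Let $t=\pi_P(\alpha)$. The members of $P$ strictly inside $\Lambda_t$ form a chain of balls omitting $\alpha$. If this chain is empty, $\pi_P$ is constant on $\Gamma_t(\alpha)$. If it contains a node $t'$, the cone $\Gamma_{\inf(\alpha,t')}(\alpha)$ lies in $\Lambda_t$ and misses $\Lambda_{t'}$. It therefore misses every member of the chain, and $\pi_P$ is constant on it.
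\end{proof}

The maps $\pi_P$ account for all definable functions of one variable, whatever the target. Factorizations of this kind were considered in \cite{cubides} when the target is a branch or the set of cones at a node.

\begin{theorem}\label{factor}
Let $Y$ be a sort of $M^{\mathrm{eq}}$ and $f:M\to Y$ a partial $A$-definable function. Then $\dom(f)$ has a finite partition into $A$-definable sets on each of which $f=h\circ\pi_P$, where $P\subseteq\mB$ is an $A$-definable bundle and $h:P\to Y$ is $A$-definable with fibers of bounded finite size.
\end{theorem}

\begin{proof}
Let $\alpha\in\dom(f)$ and $e=f(\alpha)$. Lemma \ref{cheese} gives $b\in\acl(Ae)$ and a set $S=b\setminus\bigcup_i c_i$ with $\alpha\in S\subseteq f^{-1}(e)$, where the $c_i$ are proper subballs which are not parts of $b$.

We claim that if $\sigma$ is an automorphism over $A$ with $\alpha\in\sigma b\subseteq b$, then $\sigma e=e$ and $\sigma b=b$. Suppose $S\cap\sigma S=\emptyset$. Then $\sigma b$ is covered by the $\sigma c_i$ together with those $c_i$ which meet it. The latter omit $\alpha$, so they are contained in $\sigma b$. The maximal balls of this cover are parts of $\sigma b$, so none of them is a $\sigma c_i$. Hence the $c_i$ cover $\sigma b$, which is absurd as $\alpha\in\sigma b$. Thus $S\cap\sigma S\neq\emptyset$, and $\sigma e=e$. As $b\in\acl(Ae)$, the orbit of $b$ under $\sigma$ is finite, so $\sigma b=b$.

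By the claim, $e\in\dcl(Ab)$, and $b$ is the smallest of its conjugates over $A$ that contain $\alpha$. Since $b\in\acl(A\alpha)$, it lies in an $A$-definable bundle $P$. By compactness we can shrink $P$ so that $b=\pi_P(\alpha)$ and $e=h(b)$ for an $A$-definable $h:P\to Y$. Since $b\in\acl(Ae)$, shrinking $P$ again bounds the fibers of $h$. So $\alpha$ lies in an $A$-definable set on which $f=h\circ\pi_P$, and compactness finishes the proof.
\end{proof}

We turn to the dichotomy. In the rest of this section no saturation is assumed. The use of \eqref{split} below parallels the treatment of antichains in \cite{cubides}.

\begin{proof}[Proof of Theorem B]
(1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(3). Let $P\subseteq T$ be a definable bundle. By Theorem \ref{bundles} and (2), it is a finite union of chains and antichains. The chains meet finitely many components, and each antichain meets each component at most once. So all but finitely many components are finite, and a finite chain is not leafless.

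(3)$\Rightarrow$(1). By Theorem \ref{bundles} it suffices to partition a definable bundle $P\subseteq T$ into finitely many definable chains and antichains. Each component is definable with a parameter, so by (3) we may assume that none is leafless. Consider the definable set
\[H=\{\alpha\in M:\alpha\text{ lies above all nodes of some component of }P\}.\]
Suppose $t<t'$ are in $P$. Then $\Lambda_t$ meets $H$. On the other hand $\Lambda_t\setminus\Lambda_{t'}$ is non-empty, and it misses $H$ because a leaf above $t$ is above no node of another component. Distinct components give disjoint balls $\Lambda_t$. By \eqref{split}, only finitely many components have more than one element. The union of the others is a definable antichain.
\end{proof}

Valued fields are taken to be non-trivially valued. A $C$-minimal valued field can have definable leafless chains (see the discussion of definable completeness in \cite{CD}), so the following needs an argument.

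\begin{corollary}\label{fields}
The conditions of Theorem B hold in every $C$-minimal expansion of an algebraically closed valued field $K$.
\end{corollary}

\begin{proof}
Here $T$ is the set of closed balls with radius in $vK$, and the structure induced on $vK$ is o-minimal \cite{HM}. Let $P\subseteq T$ be a definable bundle. To each component $I$ with more than one element attach the non-empty open interval $J_I\subseteq vK$ whose endpoints are the infimum and supremum of the radii in $I$. It suffices to show that there are finitely many such $I$.

For $\gamma\in vK$ let $H_\gamma$ be the union of the members of $P$ of radius at least $\gamma$. These sets are Boolean combinations of at most $N$ balls, for some fixed $N$. If $\gamma\in J_I$, take $t\in I$ of radius less than $\gamma$. Then $\Lambda_t\cap H_\gamma$ is non-empty and lies in a single closed ball of radius $\gamma$, so it is not all of $\Lambda_t$. By \eqref{split}, each $\gamma$ lies in $J_I$ for at most $N$ components $I$. In particular at most $N$ components give the same left endpoint.

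Suppose there are infinitely many $I$. Then the definable set $L\subseteq vK$ of left endpoints other than $-\infty$ is infinite. Fix $\varepsilon>0$. For $l\in L$, let $h(l)>l$ be the least of $l+\varepsilon$ and the right endpoints of the $J_I$ starting at $l$. By o-minimality, $h$ is continuous at some interior point $l_0$ of $L$. Choose $\gamma$ with $l_0<\gamma<h(l_0)$. Then $l<\gamma<h(l)$ for all $l$ near $l_0$, so $\gamma$ lies in infinitely many $J_I$. This is a contradiction.
\end{proof}

\begin{proposition}\label{example}
There is a dense $C$-minimal structure $M$, with infinitely many cones at every node of $T$ and with densely ordered branches, which has a $\emptyset$-definable locally constant function $f:M\to T$ whose image is not a finite union of chains and antichains.
\end{proposition}

\begin{proof}
Let $(K,v)$ be an algebraically closed valued field and put $M=K\times K\times K^\times$. Call the sets $\{a\}\times K\times K^\times$ \emph{blocks} and the sets $\{(a,j)\}\times K^\times$ \emph{sheets}. Let $\Delta$ be the ordered sum $vK+\{*\}+(vK)'$, where $(vK)'=\{\gamma':\gamma\in vK\}$ is a second copy of $vK$. For distinct $p=(a,j,x)$ and $q=(b,k,y)$ put
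\[
w(p,q)=\begin{cases}
v(a-b)&\text{if }a\neq b,\\
*&\text{if }a=b\text{ and }j\neq k,\\
v(x-y)'&\text{if }(a,j)=(b,k),
\end{cases}
\]
and put $w(p,p)=\infty$. This is an ultrametric, written in valuative notation. The structure $M$ has two relations:
\[
C(p,q,r)\iff w(p,q)<w(q,r),\qquad
R(p,q)\iff (a,j)=(b,k)\text{ and }v(x)\leq v(y).
\]
The nodes of $T$ are the closed balls for $w$ with radius in $\Delta$, and the cones are the open ones. Every radius is attained at every point, and each node has infinitely many cones. Since $\Delta$ is dense without endpoints, $M$ is dense and its branches are densely ordered. The following are balls of $M$: blocks, sheets, the sets $B\times K\times K^\times$, and the non-empty sets $\{(a,j)\}\times(B\setminus\{0\})$, where $B$ is any ball of $K$.

We check that $M$ is $C$-minimal. For any permutations $\tau_a$ of $K$ and any $\lambda_{a,j}\in K^\times$, the map
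\[(a,j,x)\mapsto(a,\tau_a(j),\lambda_{a,j}x)\]
is an automorphism of $M$. Let $X=\phi(M,\bar c)$, and call a block or sheet \emph{special} if it contains an entry of $\bar c$. These automorphisms show that $X$ contains or misses each non-special block. They also show that, in each special block, $X$ contains or misses the union of the non-special sheets. Hence $X$ is the union of:
\begin{itemize}
\item the set $Z\times K\times K^\times$, where $Z=\{a\in K:\{a\}\times K\times K^\times\subseteq X\}$;
\item some special blocks with their special sheets removed;
\item the traces of $X$ on the special sheets.
\end{itemize}
The structure $M$ is definable in $(K,v)$. So $Z$ and the traces, viewed as subsets of $K$, are definable in $(K,v)$ uniformly in $\bar c$. As $(K,v)$ is $C$-minimal \cite{MS}, they are Boolean combinations of boundedly many balls of $K$. Thus $X$ is a Boolean combination of balls of $M$ whose number is bounded in terms of $\phi$, as required.

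Finally, for $p=(a,j,x)$ the set $R(p,M)$ is the closed ball of radius $v(x)'$ around $p$. Let $f(p)$ be this node. It depends only on $(a,j,v(x))$, so $f$ is locally constant. The image of $f$ is a bundle with one infinite component for each sheet. As in the proof of Theorem B, such a set is not a finite union of chains and antichains.
\end{proof}

\begin{remark}
This function falls under Case 3 of the proof of the main theorem in \cite{cubides}. The set called $B$ there is $f(M)$. It has no infinite definable antichain, but the sizes of its finite antichains are unbounded. So the bound on antichains asserted at the start of that case fails.
\end{remark}

\section{Several variables and definable subsets of $T^m$}\label{sec3}

Algebraic closure in a $C$-minimal structure need not have the exchange property \cite{MS}. The following lemma serves as a substitute.

\begin{lemma}\label{linear}
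Let $\alpha\in M$ and let $e_1,\dots,e_m\in\acl(A\alpha)$ be imaginaries, with $m\geq1$. Then there is $i$ such that $e_1,\dots,e_m\in\acl(Ae_i)$.
\end{lemma}

\begin{proof}
Choose $k$ and formulas $\phi_j(x,y)$ over $A$ such that $\phi_j(\alpha,e_j)$ holds and $\phi_j(\beta,y)$ has at most $k$ solutions for every $\beta$. By Lemma \ref{cheese} there is a set $S_j$, obtained from a ball $b_j\in\acl(Ae_j)$ by removing finitely many balls, with $\alpha\in S_j\subseteq\phi_j(M,e_j)$. The $b_j$ all contain $\alpha$, so one of them, $b_i$, is smallest.

Suppose $e_j$ has distinct conjugates $\sigma_0e_j,\dots,\sigma_ke_j$ over $\acl(Ab_i)$. The set $b_i\cap S_j$ is non-empty and is obtained from $b_i$ by removing finitely many balls. By Lemma \ref{common}, its images under the $\sigma_l$ have a common point $\beta$. Then $\phi_j(\beta,y)$ has $k+1$ solutions, a contradiction. So $e_j\in\acl(Ab_i)\subseteq\acl(Ae_i)$ for every $j$.
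\end{proof}

A \emph{presentation} of $\bar b=(b_1,\dots,b_m)\in\mB^m$ is a tuple $u\in M^{2m}$ made of a presentation of each $b_j$.

\begin{theorem}\label{selection}
Let $u$ be any presentation of $\bar b\in\mB^m$. If $\bar b\in\acl(A\beta_1\dots\beta_n)$ for some $\beta_1,\dots,\beta_n\in M$, then $\bar b\in\acl(Au_0)$ for a subtuple $u_0$ of $u$ of length at most $n$.
\end{theorem}

\begin{proof}
We use induction on $n$, for all $A$ at once. The case $n=0$ is trivial. Let $A'=A\beta_1\dots\beta_{n-1}$. By Lemma \ref{linear} there is $i$ with $\bar b\in\acl(A'b_i)$. Since $b_i\in\acl(A'\beta_n)$, Proposition \ref{key} gives an entry $\gamma$ of $u$ with $b_i\in\dcl(A'\gamma)$. So $\bar b\in\acl(A\gamma\beta_1\dots\beta_{n-1})$, and the induction hypothesis applies over $A\gamma$.
\end{proof}

\begin{definition}
For $\bar b\in\mB^m$, let $\dim(\bar b/A)$ be the least $n$ such that $\bar b\in\acl(A\bar\beta)$ for some $\bar\beta\in M^n$. For a non-empty definable $X\subseteq\mB^m$, let $\dim X$ be the least $n$ such that $X$ is covered by a family of sets of bounded finite size which is indexed by $M^n$ and definable with any parameters.
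\end{definition}

Both numbers are at most $2m$. For a tuple of points of $M$, Theorem \ref{selection} shows that $\dim(\bar b/A)$ is the least length of a subtuple over which, together with $A$, the tuple is algebraic. That is the $\acl$-dimension studied for definable subsets of the home sort in topological settings by Simon and Walsberg \cite{SW} and by Johnson \cite{johnson}. For nodes the two notions differ, since a single node can have dimension $2$.

\begin{lemma}\label{nodrop}
If $\tp(e/A\bar b)$ does not fork over $A$, then $\dim(\bar b/Ae)=\dim(\bar b/A)$.
\end{lemma}

\begin{proof}
Let $u$ be a presentation of $\bar b$. Conjugating $e$ over $A\bar b$, we may assume that $\tp(e/A\bar bu)$ does not fork over $A$. By Theorem \ref{selection}, $\bar b\in\acl(Aeu_0)$ for a subtuple $u_0$ of length at most $\dim(\bar b/Ae)$. Choose $k$ and a formula $\psi(z,\bar y)$ over $Au_0$ which holds of $(e,\bar b)$ and has at most $k$ solutions $\bar y$ for every $z$. If $\bar b$ had infinitely many conjugates over $Au_0$, they would show that $\psi(z,\bar b)$ divides over $Au_0$, hence over $A$. So $\bar b\in\acl(Au_0)$, which gives $\dim(\bar b/A)\leq\dim(\bar b/Ae)$. The other inequality is clear.
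\end{proof}

We write $b_{\neq j}$ for the tuple $\bar b$ with its $j$-th entry omitted.

\begin{proposition}\label{sum}
For every $\bar b\in\mB^m$,
\[\sum_{j=1}^m\dim(b_j/Ab_{\neq j})\leq\dim(\bar b/A).\]
\end{proposition}

\begin{proof}
By Lemma \ref{forking}(1) and extension, choose successively presentations $u_i$ of $b_i$ such that $\tp(u_i/A\bar bu_1\dots u_{i-1})$ does not fork over $Ab_i$. Fix $j$. For $i\neq j$ put
\[E_i=Ab_{\neq j}\cup\{u_l:l<i,\ l\neq j\}.\]
By base monotonicity, $\tp(u_i/E_ib_j)$ does not fork over $E_i$. So $\dim(b_j/E_iu_i)=\dim(b_j/E_i)$ by Lemma \ref{nodrop}. Applying this for each $i\neq j$ in turn gives
\[\dim(b_j/Au_{\neq j})=\dim(b_j/Ab_{\neq j}).\]
By Theorem \ref{selection}, $\bar b$ is algebraic over $A$ and a subtuple of $(u_1,\dots,u_m)$ of length at most $\dim(\bar b/A)$. If $n_j$ entries of this subtuple come from $u_j$, then $\dim(b_j/Au_{\neq j})\leq n_j$. Summing over $j$ gives the result.
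\end{proof}

\begin{proof}[Proof of Theorem C]
The argument works for any partial $A$-definable $f:M^n\to\mB^m$. Let $\bar b$ be a value of $f$ and put $d_j=\dim(b_j/Ab_{\neq j})\in\{0,1,2\}$. By Proposition \ref{sum}, $\sum_jd_j\leq n$.

If $d_j=0$, there is a formula $\psi_j(\bar y)$ over $A$, true of $\bar b$, whose $j$-section through $\bar b$ has some finite size $k$. If $d_j=1$, Proposition \ref{key} gives such a formula whose $j$-section through $\bar b$ is a bundle. Having at most $k$ elements and being a bundle are first-order conditions. So, after strengthening $\psi_j$, the relevant condition holds for all its $j$-sections. The conjunction of these formulas defines a set containing $\bar b$ whose sections are as required, and the same is true of the sections of any subset. By compactness finitely many such sets cover the image of $f$. Make them disjoint and take preimages.
\end{proof}

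\begin{proposition}\label{dimension}
Let $X\subseteq\mB^m$ and $Y\subseteq\mB^l$ be non-empty definable sets.
\begin{enumerate}
\item $\dim X=\max\{\dim(\bar b/A):\bar b\in X\}$ for every $A$ over which $X$ is defined.
\item $\dim X=0$ if and only if $X$ is finite. Dimension does not increase under taking definable subsets or images, and the dimension of a finite union is the maximum of the dimensions.
\item If $m=1$, then $\dim X\leq1$ if and only if $X$ is a finite union of definable bundles.
\item $\dim(X\times Y)=\dim X+\dim Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The inequality $\leq$ follows by compactness. Conversely, take a covering family indexed by $M^{\dim X}$ and defined over a finite tuple $e$ from $M$, and let $\bar b\in X$. Conjugating $e$ over $A$ still gives a cover of $X$. By Lemma \ref{forking}(1) and extension we may therefore assume that $\tp(e/A\bar b)$ does not fork over $A$. Then $\dim(\bar b/A)=\dim(\bar b/Ae)\leq\dim X$.

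(2) is immediate from the definition, and (3) follows from (1), Proposition \ref{key} and compactness.

(4) The inequality $\leq$ is clear. Let $X$ and $Y$ be defined over a small model $N$. Take $\bar b\in X$ and $\bar c\in Y$ of maximal dimension over $N$, with presentations $u$ and $w$. By Lemma \ref{forking}(2), after conjugating $(\bar c,w)$ over $N$, neither $\tp(w/Nu)$ nor $\tp(u/Nw)$ forks over $N$. Lemma \ref{nodrop} gives
\[\dim(\bar b/Nw)=\dim X,\qquad\dim(\bar c/Nu)=\dim Y.\]
By (1) and Theorem \ref{selection} there are subtuples $u_0$ of $u$ and $w_0$ of $w$, of total length at most $\dim(X\times Y)$, with $(\bar b,\bar c)\in\acl(Nu_0w_0)$. The displayed equalities force $|u_0|\geq\dim X$ and $|w_0|\geq\dim Y$.
\end{proof}

\begin{corollary}
Let $X_1,\dots,X_m\subseteq T$ be non-empty and definable. Then $X_1\times\dots\times X_m$ is covered by the images of finitely many partial definable functions on $M^n$ if and only if $\sum_j\dim X_j\leq n$. In that case the functions can be chosen locally constant. If $M$ is dense, there is a partial definable surjection $M^n\to T^m$ if and only if $n\geq2m$.
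\end{corollary}

\begin{proof}
The condition is necessary by Proposition \ref{dimension}. Conversely, a set of dimension $0$ is covered by finitely many constants. A set of dimension $1$ is covered by the images of finitely many maps $\pi_P$ with $P\subseteq T$, by Theorem \ref{bundles}. Any subset of $T$ is covered by the image of $\inf$ on $M^2$ minus the diagonal. All these maps are locally constant. Take their products and add dummy variables.

For the last assertion it remains to see that $\dim T=2$ when $M$ is dense. By density, every node of $T$ has two incomparable nodes of $T$ above it. Given a bundle $P$ and $t\in T$, we can find $t'\in T$ with $t'\geq t$ such that no member of $P$ is $\geq t'$. Indeed, if some $s\in P$ satisfies $s\geq t$, then one of two incomparable nodes above $s$ works; otherwise take $t'=t$. Repeating this for each of finitely many bundles gives a node outside all of them. So $\dim T=2$ by Proposition \ref{dimension}(3).
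\end{proof}

\end{document}
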